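\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\cDelta}{\widetilde{\Delta}}
\newcommand{\cu}{\widetilde{u}}
\newcommand{\cy}{\widetilde{y}}
\newcommand{\mD}{\mathcal{D}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\mN}{\mathcal{N}}
\newcommand{\mR}{\mathcal{R}}
\newcommand{\mT}{\mathcal{T}}
\newcommand{\kB}{\mathfrak{B}}
\newcommand{\kD}{\mathfrak{D}}
\newcommand{\kg}{\mathfrak{g}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bff}{\mathbf{f}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\dvol}{dV}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\allowdisplaybreaks

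\begin{document}

\title[Curved Ovsienko--Redou operators]{Juhl type formulas and the exact range of existence for curved Ovsienko--Redou operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which conformally invariant bidifferential operators between densities on $S^n$, $n\ge3$, have curved analogues. In particular, the formally self-adjoint Ovsienko--Redou operator of order $2k$ has one if and only if $(2k-n)/3$ is not a positive even integer. We also prove a Juhl type formula for all weights and any number of arguments, and settle two questions of Case and Cieslak.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{GJMS operator} $P_{2k}$ of Graham, Jenne, Mason, and Sparling~\cite{GJMS} extends the Euclidean operator $\Delta^k$ to a conformally invariant operator on all Riemannian $n$-manifolds, provided that
\begin{equation}\label{eq:range}
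n \text{ is odd}\qquad\text{or}\qquad k\le n/2 .
\end{equation}
By theorems of Graham~\cite{Graham} and of Gover and Hirachi~\cite{GH}, no such extension exists outside this range. Inside it, Juhl's formula~\cite{Juhl2013,FG2013} writes $P_{2k}$ in terms of formally self-adjoint second-order operators $\mM_2,\mM_4,\ldots$.

The bidifferential counterparts of $\Delta^k$ on the sphere were classified by Ovsienko and Redou~\cite{OR} for generic weights and by Clerc~\cite{Clerc} in general. Ovsienko and Redou also raised the problem of their existence on arbitrary conformal manifolds. Case, Lin, and Yuan~\cite{CLY} constructed curved versions in the range \eqref{eq:range}. One member $D_{2k}$ of this family was shown to be formally self-adjoint by Case and Yan~\cite{CaseYan}, and it is the subject of the Juhl type formula of Chern and Yan~\cite[Theorem~1.1]{ChernYan}. Both papers again assume \eqref{eq:range}.

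Our main purpose is to find the true range of existence. Throughout, $n\ge3$, $\bN=\{0,1,\ldots\}$, and $\Delta=\nabla^a\nabla_a$. A \emph{flat operator} is a polydifferential operator on $S^n=\bR^n\cup\{\infty\}$ that commutes with M\"obius transformations. A \emph{curved analogue} of it is a natural conformally invariant operator on Riemannian $n$-manifolds that agrees with it on $S^n$.

\begin{theorem}\label{th:range}
The flat Ovsienko--Redou operator
\[
D_{2k}\colon\mE\Bigl[-\frac{n-2k}{3}\Bigr]^{\otimes2}\to\mE\Bigl[-\frac{2n+2k}{3}\Bigr]
\]
fails to have a curved analogue precisely when
\[
n\text{ is even}\qquad\text{and}\qquad k\in\Bigl\{\frac n2+3,\ \frac n2+6,\ \frac n2+9,\ldots\Bigr\}.
\]
In all other cases it has a formally self-adjoint curved analogue.
\end{theorem}

This is a case of a result for all weights and any number $m$ of arguments. Fix $k\in\bN$ and real numbers $w_0,\ldots,w_m$ with
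\begin{equation}\label{eq:weights}
w_0+\cdots+w_m=2k-n,\qquad\text{and put}\qquad L_i:=w_i+\frac n2 .
\end{equation}
We call a real function $c$ on $\{\bj=(j_0,\ldots,j_m)\in\bN^{m+1}:|\bj|\le k\}$ \emph{admissible} if
\begin{equation}\label{eq:adm}
c(\bj-\be_i)=j_i(L_i-j_i)\,c(\bj)\qquad\text{whenever } j_i\ge1,
\end{equation}
where $\be_0,\ldots,\be_m$ are the unit vectors. Lemma~\ref{le:basis} lists all such functions. As we shall see, each of them defines a flat operator $\mE[w_1]\otimes\cdots\otimes\mE[w_m]\to\mE[-n-w_0]$, given on $\bR^n$ by
\begin{equation}\label{eq:Dc}
D_c^\flat(u_1\otimes\cdots\otimes u_m):=\sum_{|\bj|=k}c(\bj)\,\Delta^{j_0}\bigl((\Delta^{j_1}u_1)\cdots(\Delta^{j_m}u_m)\bigr).
\end{equation}
For $m=2$, \emph{every} flat operator between densities is of this form (Lemma~\ref{le:flat}). Writing $\pi_j(L):=\prod_{l=1}^j l(L-l)$, the operator $D_{2k}$ corresponds to
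\begin{equation}\label{eq:cOR}
c(\bj)=\frac{\pi_k(L)}{\pi_{j_0}(L)\pi_{j_1}(L)\pi_{j_2}(L)}\qquad\text{at}\quad L=L_0=L_1=L_2=\frac{n+4k}{6}.
\end{equation}
This rational function of $L$ is regular at the indicated point because $2L>k$ there.

We say that the weights are \emph{exceptional} if $n$ is even and
\[
w_i\in\bN,\qquad w_i\le\sum_{l\ne i}w_l\qquad\text{for all }0\le i\le m .
\]

\begin{theorem}\label{th:all}
Let $m\ge2$ and let $c$ be admissible. If the weights are not exceptional, then $D_c^\flat$ has a curved analogue. If they are exceptional, then $D_c^\flat$ has a curved analogue if and only if
\[
w_i\,c(k\be_i)=0\qquad\text{for all }0\le i\le m .
\]
\end{theorem}

The case $m=2$ completely solves the problem of Ovsienko and Redou for densities. For generic weights, existence in all orders is a routine application of tractor calculus (compare Kroeske~\cite{Kroeske}). The substance of the theorem lies in the remaining weights and in the nonexistence statement. For $m\ge3$ there are flat operators other than \eqref{eq:Dc}, and we treat those only when one weight is generic (Lemma~\ref{le:generic}).

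In the range \eqref{eq:range}, a preferred curved analogue has a Juhl type formula. Let $g_\rho$ be the family of metrics in the ambient metric of $g$, and define functions $v_R$ by
\[
\omega:=\Bigl(\frac{\det g_\rho}{\det g}\Bigr)^{1/4},\qquad \omega^{1-m}=\sum_{R\ge0}v_R\Bigl(-\frac\rho2\Bigr)^R .
\]
Put $\mN_0(L):=1$ and, for $j\ge1$,
\begin{equation}\label{eq:N}
\mN_j(L):=\pi_j(L)\sum_{I_1+\cdots+I_r=j}\ \prod_{a=1}^r\frac{1}{(I_a-1)!^2\,\Sigma_a(L-\Sigma_a)}\ \mM_{2I_r}\cdots\mM_{2I_1}.
\end{equation}
Here the sum is over all compositions of $j$ into positive parts, and $\Sigma_a:=I_1+\cdots+I_a$. The factors $L-\Sigma_a$ cancel against $\pi_j(L)$, so $\mN_j(L)$ is polynomial in $L$. Its formal adjoint $\mN_j(L)^*$ is obtained by reversing each composition of $\mM$-operators.

\begin{theorem}\label{th:juhl}
Assume \eqref{eq:range}. Let $m\ge1$ and let $c$ be admissible. Replacing $\Delta$ in \eqref{eq:Dc} by the ambient Laplacian gives a tangential operator, and the induced curved analogue $D_c$ of $D_c^\flat$ satisfies
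\begin{equation}\label{eq:juhl}
D_c(u_1\otimes\cdots\otimes u_m)=\sum_{|\bj|\le k}c(\bj)\,\mN_{j_0}(L_0)^*\Bigl(v_{k-|\bj|}\prod_{i=1}^m\mN_{j_i}(L_i)u_i\Bigr).
\end{equation}
In particular, $D_c$ is formally self-adjoint if the weights are equal and $c$ is symmetric.
\end{theorem}

Theorem~\ref{th:juhl} also corrects \cite[Theorem~1.1]{ChernYan}. The formula for $D_{2k}$ stated there is, up to a constant factor, the part $|\bj|=k$ of \eqref{eq:juhl}. The other terms arise because conjugation by $\omega$ does not respect products. For example, with $J$ the trace of the Schouten tensor,
\[
D_2(u_1\otimes u_2)=\mM_2(u_1u_2)+u_1\mM_2u_2+u_2\mM_2u_1+\frac{n-2}{6}Ju_1u_2,
\]
and dropping the last term destroys conformal invariance. The self-adjointness asserted in \cite{ChernYan} is unaffected.

Finally, Case and Cieslak~\cite{CC} constructed tangential tridifferential operators of the form
\begin{equation}\label{eq:CC}
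\sum_{\alpha\in\bN^5,\ |\alpha|=k}A_\alpha\,\cDelta^{\alpha_1}\Bigl(\cDelta^{\alpha_2}\bigl((\cDelta^{\alpha_3}\cu_1)(\cDelta^{\alpha_4}\cu_2)\bigr)\cdot\cDelta^{\alpha_5}\cu_3\Bigr).
\end{equation}
They expected the symmetrizations to induce formally self-adjoint operators. They also expected the space of formally self-adjoint flat tridifferential operators of order $2k<n$ to have dimension $k$. The first expectation is correct, while the second holds only for $k\le5$.

\begin{theorem}\label{th:tri}
Let $n>2k\ge2$, $m=3$, and $w_0=\cdots=w_3=-\frac{n-2k}{4}$.
\begin{enumerate}
\item[(i)] If \eqref{eq:CC} is tangential, then its sum over the cyclic permutations of the arguments induces a formally self-adjoint operator on every conformal $n$-manifold.
\item[(ii)] The dimension of the space of formally self-adjoint flat tridifferential operators of order $2k$ is the number of partitions of $k$ into at most three parts. Each of these operators has a formally self-adjoint curved analogue.
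\end{enumerate}
\end{theorem}

\subsection{Outline of the idea}

\subsubsection{Rejoining the two layers}
Chern and Yan separate the inner and outer powers of $\cDelta$, a step they name \emph{Diffindo}, and evaluate the pieces by hypergeometric summation. Section~\ref{sec:reparo} supplies the counter-charm. A Green identity for power series turns the outer layer into one more harmonic extension, so that the Dirichlet form becomes a single Taylor coefficient of a symmetric product. This is an algebraic version of the logarithmic-term arguments in \cite{GZ,CaseYan}, and it is close to Juhl's theory of residue families~\cite{Juhl2009}.

\subsubsection{Passing the critical order}
Each $D_c^\flat$ is a sum of tractor contractions composed with flat GJMS operators, and only the GJMS factors of order greater than $n$ cause trouble. Such a factor acquires a curved analogue once it is multiplied by enough copies of the canonical tractor $X$. In Section~\ref{sec:exist} we extract these copies from the other arguments.

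\subsubsection{The obstruction}
Where this fails, we differentiate a hypothetical curved analogue with respect to the metric and evaluate it on polynomial densities. One component of the result vanishes by M\"obius invariance. Diffeomorphism invariance expresses the same component through the flat operator, and a computation on the cylinder shows that it is nonzero. In the physics literature, the failure of $P_{2k}$ beyond \eqref{eq:range} is similarly related to the absence of a primary energy-momentum tensor; see \cite{SVZ}.

\section{Background}

\subsection{Ambient spaces}
The straight and normal ambient metric~\cite{FG2012} of $(M^n,g)$ is $2\rho\,d\tau^2+2\tau\,d\tau\,d\rho+\tau^2g_\rho$. Elements of $\mE[w]$ are the restrictions to $\rho=0$ of functions homogeneous of degree $w$ in $\tau$. Put $s:=-\rho/2$. By \cite[eq.~(2.4)]{FG2013}, for $U=U(x,s)$,
\begin{equation}\label{eq:lap}
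\cDelta\bigl(\tau^{L-\frac n2}\omega^{-1}U\bigr)=\tau^{L-\frac n2-2}\omega^{-1}\mR_LU,
\end{equation}
where
\[
\mR_L:=s\partial_s^2+(1-L)\partial_s+\mM(s),\qquad \mM(s)=\sum_{N\ge1}\frac{s^{N-1}}{(N-1)!^2}\mM_{2N},
\]
and each $\mM_{2N}$ is formally self-adjoint on $(M,g)$.

An ambient operator is \emph{tangential} if its restriction to $\rho=0$ depends only on the restrictions of its arguments. Under \eqref{eq:range}, a tangential operator whose terms are built from products and $k$ Laplacians induces a natural conformally invariant operator~\cite[Section~2]{CaseYan}.

For Euclidean space we take $g_\rho=g$, so that $\omega=1$, $\mM(s)=\Delta$, and $\mN_j(L)=\Delta^j$. The ambient space is then an open subset of $\bR^{n+1,1}$, and $\rho=0$ defines the future null cone. The M\"obius group $G$ is the subgroup of $O(n+1,1)$ preserving this cone. Hence a tangential operator as above induces a flat operator for every $k$.

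\subsection{Conformally invariant polydifferential operators}
An operator is \emph{natural} if it is a universal linear combination of complete contractions of covariant derivatives of its arguments and of the curvature tensor. The \emph{Dirichlet form} of $D\colon\bigotimes_{i=1}^m\mE[w_i]\to\mE[-n-w_0]$ is
\[
\kD(u_0,\ldots,u_m):=\int_Mu_0\,D(u_1\otimes\cdots\otimes u_m)\dvol
\]
for compactly supported arguments, and $D$ is \emph{formally self-adjoint} if $\kD$ is symmetric. Integration by parts gives, for each $j$, an operator $D^{(j)}$ in the arguments $u_l$, $l\ne j$, with $\kD=\int u_jD^{(j)}(\cdots)$. If one of these operators is natural and conformally invariant, then all are. We may therefore speak of curved analogues of forms, and the index $0$ plays no special role.

We identify $\mE[w]$ with the sections of $|\Lambda^nT^*M|^{-w/n}$. The Lie derivative on $\mE[w]$ is then $\mL_Vu=Vu-\frac wn(\operatorname{div}V)u$. On $\bR^n$, with coordinates $z$, the special conformal vector field $\eta$ associated with $\beta\in\bR^n$ acts by
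\begin{equation}\label{eq:eta}
\mL_\eta=(\beta\cdot z)(z\cdot\partial-w)-\tfrac12|z|^2\beta\cdot\partial .
\end{equation}
The special conformal transformations pull the Euclidean metric back to $q_\beta^{-2}|dz|^2$, where
\[
q_\beta(z):=1-2\beta\cdot z+|\beta|^2|z|^2 .
\]

The next lemma is a form of the known classification~\cite{OR,Clerc,CLY}.

\begin{lemma}\label{le:flat}
Every nonzero flat operator $\mE[w_1]\otimes\mE[w_2]\to\mE[-n-w_0]$ equals $D_c^\flat$ for some $k$ satisfying \eqref{eq:weights} and some admissible $c$.
\end{lemma}

\begin{proof}
By Euclidean invariance, the symbol is a polynomial in $x_i=|\xi_i|^2$, where $\xi_0+\xi_1+\xi_2=0$. By dilation invariance it is homogeneous of a degree $k$ satisfying \eqref{eq:weights}. So the operator has the form \eqref{eq:Dc} for some $c$ defined on $|\bj|=k$. On $\mE[L-\frac n2]$, induction on $j$ gives
\[
\Delta^j\mL_\eta=\mL_\eta\Delta^j-2j(L-j)(\beta\cdot\partial)\Delta^{j-1}.
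\]
Invariance of the Dirichlet form thus means that $\sum_iQ_i\xi_i=0$, where $Q_i=\sum_{|\bj|=k}j_i(L_i-j_i)c(\bj)x^{\bj-\be_i}$. Hence $Q_0=Q_1=Q_2$. In other words, $T_0c=T_1c=T_2c$ for the maps $(T_ic)(\bj):=(j_i+1)(L_i-j_i-1)c(\bj+\be_i)$. These maps commute, so the functions $T_0^ac$, $0\le a\le k$, form an admissible extension of $c$.
\end{proof}

\subsection{Tractors}
Every conformal manifold carries the tractor bundle $\mT$, with its invariant metric and connection, and a canonical section $X$ of $\mT[1]$. There are natural conformally invariant operators
\[
\bD\colon\mT^{\otimes p}[w]\to\mT^{\otimes(p+1)}[w-1],\qquad \Box\colon\mT^{\otimes p}\bigl[1-\tfrac n2\bigr]\to\mT^{\otimes p}\bigl[-1-\tfrac n2\bigr];
\]
see \cite{BEG,GP}. On the sphere, a section $f$ of $\mT^{\otimes p}[w]$ is an $(\bR^{n+1,1})^{\otimes p}$-valued function of degree $w$ on the null cone, and $X$ is the position vector. For any homogeneous extension $\widetilde f$,
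\begin{equation}\label{eq:D}
\bD_Af=(n+2w-2)\partial_A\widetilde f-X_A\cDelta\widetilde f,\qquad \Box f=\cDelta\widetilde f .
\end{equation}
It follows that
\begin{equation}\label{eq:XD}
X^A\bD_Af=w(n+2w-2)f .
\end{equation}
It also follows that $\cDelta^{l-1}\bD_Af=-X_A\cDelta^l\widetilde f$ when $w=l-\frac n2$. Iterating gives the well-known flat identity~\cite{GP}
\begin{equation}\label{eq:boxD}
\Box\,\bD^{L-1}u=(-1)^{L-1}X^{\otimes(L-1)}P_{2L}u,\qquad u\in\mE\bigl[L-\tfrac n2\bigr],\quad L=1,2,\ldots,
\end{equation}
where $P_{2L}$ is the flat operator induced by $\cDelta^L$.

\section{Reparo}\label{sec:reparo}

We work with formal power series in $C^\infty(M)[[s]]$ and write
\[
\mD_{j,L}:=\mR_{L-2j+2}\cdots\mR_{L-2}\mR_L,\qquad \mD_{0,L}:=1 .
\]
Each $\mR_L$ lowers the order of vanishing in $s$ by at most one, since
\begin{equation}\label{eq:monomial}
\bigl(\mR_L-\mM(s)\bigr)s^a=a(a-L)s^{a-1}.
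\end{equation}

\subsection{Evaluation of the inner layer}

\begin{lemma}
As operators on power series,
\begin{align}
\mR_L\,s^j&=s^j\mR_{L-2j}-j(L-j)s^{j-1},\label{eq:comm1}\\
\mD_{j,L}\,s&=s\,\mD_{j,L-2}-j(L-j)\mD_{j-1,L-2}.\label{eq:comm2}
\end{align}
\end{lemma}

\begin{proof}
The first identity follows from \eqref{eq:monomial}. The second follows by induction from $\mR_{L-2j}\,s=s\mR_{L-2j-2}-(L-2j-1)$, because $j(L-j)+(L-2j-1)=(j+1)(L-j-1)$.
\end{proof}

\begin{lemma}\label{le:harm}
Let $L\notin\{1,\ldots,k\}$ and $u\in C^\infty(M)$. Then
\[
U:=\sum_{j=0}^k\frac{\mN_j(L)u}{\pi_j(L)}\,s^j
\]
satisfies $U|_{s=0}=u$ and $\mR_LU=O(s^k)$.
\end{lemma}

\begin{proof}
Write $U=\sum_ju^{(j)}s^j$. By \eqref{eq:monomial}, we need
\[
j(L-j)u^{(j)}=\sum_{N=1}^j\frac{\mM_{2N}u^{(j-N)}}{(N-1)!^2}\qquad(1\le j\le k).
\]
This is \eqref{eq:N} with the compositions sorted by their last part $I_r=N$.
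\end{proof}

We call $U$, and also the ambient function $\tau^{L-n/2}\omega^{-1}U$, the \emph{harmonic extension of order $k$} of $u$.

\subsection{Evaluation of the outer layer}
For a series $\Phi$ with compactly supported coefficients, let $\langle\Phi,\Psi\rangle_p$ be the coefficient of $s^p$ in $\int_M\Phi\Psi\dvol_g$.

\begin{lemma}\label{le:green}
If $p\ge1$ and $L+L'=2p$, then
\[
\langle\Phi,\mR_L\Psi\rangle_{p-1}-\langle\mR_{L'}\Phi,\Psi\rangle_{p-1}=p(L'-p)\langle\Phi,\Psi\rangle_p .
\]
\end{lemma}

\begin{proof}
The terms containing $\mM(s)$ cancel by self-adjointness. For the others, use \eqref{eq:monomial} and the identity $a(a-L)-b(b-L')=p(L'-p)$, valid when $a+b=p$.
\end{proof}

The following consequence is a restatement of \cite[Corollary~3.4]{ChernYan}.

\begin{corollary}\label{co:outer}
Let $L\notin\{1,\ldots,k\}$, let $u$ have compact support, and let $U$ be as in Lemma~\ref{le:harm}. For $0\le p\le k$,
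\[
\int_Mu\,\bigl(\mD_{p,2p-L}\Psi\bigr)\big|_{s=0}\dvol_g=\pi_p(L)\langle U,\Psi\rangle_p .
\]
\end{corollary}

\begin{proof}
For $1\le p\le k$, Lemma~\ref{le:green} gives $\langle U,\mR_{2p-L}\Psi\rangle_{p-1}=p(L-p)\langle U,\Psi\rangle_p$. Since $\mD_{p,2p-L}=\mD_{p-1,2(p-1)-L}\mR_{2p-L}$, the claim follows by induction.
\end{proof}

\section{Juhl type formula for $D_c$}

We first prove an identity in which the $L_i$ are free parameters, not bound by \eqref{eq:weights}.

\begin{theorem}\label{th:formal}
Let $L_0,\ldots,L_m\in\bR$, and let $c$ satisfy \eqref{eq:adm}. Let $f=\sum_Rf_Rs^R$ and $U_1,\ldots,U_m$ be power series, and put $u_i=U_i|_{s=0}$. Then
\begin{multline}\label{eq:formal}
\sum_{|\bj|=k}c(\bj)\,\mD_{j_0,2j_0-L_0}\Bigl(f\prod_{i=1}^m\mD_{j_i,L_i}U_i\Bigr)\Big|_{s=0}\\
=\sum_{|\bj|\le k}c(\bj)\,\mN_{j_0}(L_0)^*\Bigl(f_{k-|\bj|}\prod_{i=1}^m\mN_{j_i}(L_i)u_i\Bigr).
\end{multline}
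\end{theorem}

\begin{proof}
Suppose that $U_1=sW$. Apply \eqref{eq:comm2} to the inner layer and then to the outer layer. The left side becomes the sum over $|\bj|=k-1$ of
\[
\mD_{j_0,2j_0-L_0}\Bigl(f\,(\mD_{j_1,L_1-2}W)\prod_{i\ge2}\mD_{j_i,L_i}U_i\Bigr)\Big|_{s=0}
\]
with coefficients
\[
(j_0+1)(L_0-j_0-1)c(\bj+\be_0)-(j_1+1)(L_1-j_1-1)c(\bj+\be_1).
\]
These vanish by \eqref{eq:adm}. The same holds for the other arguments, so the left side of \eqref{eq:formal} depends on $U_i$ only through $u_i$.

Assume first that no $L_i$ lies in $\{1,\ldots,k\}$. Then $c$ is a multiple of $c_\emptyset(\bj)=\prod_i\pi_{j_i}(L_i)^{-1}$, and we take $c=c_\emptyset$. Choose $U_1,\ldots,U_m$ to be harmonic extensions of order $k$. A term with $j_i\ge1$ for some $i\ge1$ vanishes to order at least $k-(j_i-1)-j_0\ge1$. So the left side is
\begin{equation}\label{eq:oneterm}
\pi_k(L_0)^{-1}\,\mD_{k,2k-L_0}(fU_1\cdots U_m)\big|_{s=0}.
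\end{equation}
Integrate this against a compactly supported $u_0$ with harmonic extension $U_0$. By Corollary~\ref{co:outer}, the result is the coefficient of $s^k$ in $\int fU_0U_1\cdots U_m\dvol_g$. By Lemma~\ref{le:harm}, this is also the integral of $u_0$ against the right side of \eqref{eq:formal}.

In general, by Lemma~\ref{le:basis}, we may take $c=c_S$ for a maximal resonant set $S$. Replace $L_i$ by $L_i+\epsilon$ for $i\in S$ and by $L_i+\delta$ for $i\notin S$, with $\epsilon,\delta$ small and nonzero. The case already treated applies to the coefficients
\[
\prod_{i\in S}\frac{\pi_{L_i}(L_i+\epsilon)}{\pi_{j_i}(L_i+\epsilon)}\prod_{i\notin S}\frac1{\pi_{j_i}(L_i+\delta)} .
\]
As $\epsilon\to0$, a factor with $i\in S$ tends to $0$ if $j_i<L_i$, and to $\pi_{j_i-L_i}(-L_i)^{-1}$ otherwise. Letting $\epsilon\to0$ and then $\delta\to0$, we therefore obtain $c_S$. Both sides of \eqref{eq:formal} are linear in $c$ and polynomial in the $L_i$, so the identity passes to the limit.
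\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:juhl}]
Write $\cu_i=\tau^{w_i}\omega^{-1}U_i$. For $|\bj|=k$, equations \eqref{eq:lap} and \eqref{eq:weights} give
\[
\prod_{i=1}^m\cDelta^{j_i}\cu_i=\tau^{2j_0-L_0-\frac n2}\,\omega^{-1}\cdot\omega^{1-m}\prod_{i=1}^m\mD_{j_i,L_i}U_i .
\]
At $\tau=1$ and $\rho=0$, the ambient operator is therefore the left side of \eqref{eq:formal} with $f=\omega^{1-m}$. This proves tangentiality and \eqref{eq:juhl}. The Dirichlet form is
\[
\sum_{|\bj|\le k}c(\bj)\int_Mv_{k-|\bj|}\prod_{i=0}^m\mN_{j_i}(L_i)u_i\dvol_g,
\]
which is symmetric under the stated hypotheses. On Euclidean space, \eqref{eq:juhl} reduces to \eqref{eq:Dc}.
\end{proof}

On Euclidean space this proof is valid for every $k$, so $D_c^\flat$ is always a flat operator.

We shall need a factorization of the basic flat operators. Let $S$ be a maximal resonant set, let $b$ and $L_i'$ be as in Appendix~\ref{sec:app}, and let $\kB_S$ be the Dirichlet form of $D^\flat_{c_S}$. Put
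\[
y_i:=P_{2L_i}u_i\quad(i\in S),\qquad y_i:=u_i\quad(i\notin S).
\]
Then $y_i$ has weight $w_i':=L_i'-\frac n2$, and no $L_i'$ lies in $\{1,\ldots,b\}$. Let $\cy_i$ be its harmonic extension of order $b$.

\begin{corollary}\label{co:factor}
For each $0\le i\le m$,
\[
\kB_S(u_0,\ldots,u_m)=\frac1{\pi_b(L_i')}\int y_i\ \cDelta^b\Bigl(\prod_{l\ne i}\cy_l\Bigr)\Big|_{\rho=0}.
\]
\end{corollary}

\begin{proof}
By the definition of $c_S$,
\[
\kB_S=\sum_{|\bj|=b}\int_{\bR^n}\prod_{l=0}^m\frac{\Delta^{j_l}y_l}{\pi_{j_l}(L_l')},
\]
and $\sum_lw_l'=2b-n$. Apply \eqref{eq:oneterm} with $b$ and $L_l'$ in place of $k$ and $L_l$, and with $i$ in the role of $0$.
\end{proof}

\section{Existence of curved analogues}\label{sec:exist}

\subsection{Operators with a generic argument}
The next lemma rests on the normal conformal scales introduced by Graham; see \cite[Chapter~8]{FG2012}.

\begin{lemma}\label{le:generic}
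Let $B(Y,\mathbf u)$ be a density-valued flat operator, where $Y$ is a section of $\mT^{\otimes p}[w]$ and $\mathbf u$ is a list of densities. Suppose that $w\notin\bN$, and put $L=w+\frac n2$.
\begin{enumerate}
\item[(i)] If $L\notin\{1,2,\ldots\}$, then $B$ has a curved analogue.
\item[(ii)] If $p=0$ and $B$ has total order $2k$, it suffices that $L\notin\{1,\ldots,k\}$. In this case, for fixed weights, $B\mapsto B(1,\cdot)$ is a bijection onto the $O(n)$-invariant constant coefficient operators in $\mathbf u$ on $\bR^n$ that are homogeneous of order $2k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $x\in(M,g)$. Call a metric \emph{normal} if all symmetrized covariant derivatives $\Sym\nabla^r\mathsf P$, $r\ge0$, of its Schouten tensor vanish at $x$. Under $g\mapsto e^{2\Upsilon}g$, the tensor $\Sym\nabla^r\mathsf P$ changes by $-\Sym\nabla^{r+2}\Upsilon$ plus a polynomial in lower derivatives of $\Upsilon$ and in the curvature jets. So for each $\beta\in T_x^*M$ there is a unique infinite jet $\Upsilon_\beta$ with $\Upsilon_\beta(x)=0$ and $d\Upsilon_\beta(x)=2\beta$ such that $g_\beta:=e^{2\Upsilon_\beta}g$ is normal. Its derivatives at $x$ are universal polynomials in $\beta$ and the curvature jets. Up to constant factors, the family $\{g_\beta\}$ depends only on the conformal class.

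Let $E$ be the fibre of $\mT^{\otimes p}[w]$ at $x$. For $T\in E$, let $Y_{\beta,T}$ be the jet with value $T$ whose symmetrized covariant derivatives of positive order vanish at $x$. Here we use the tractor connection coupled to the Levi-Civita connection of $g_\beta$. Consider the map
\[
\mathrm{ev}\colon\ell\longmapsto\bigl((\beta,T)\mapsto\ell(Y_{\beta,T})\bigr)
\]
from linear functionals of finite order on jets at $x$ to $E^*$-valued polynomials in $\beta$. We claim that it is bijective, and that its inverse is given by universal polynomials in the curvature jets.

On $\bR^n$ with $x=0$, we have $g_\beta=q_\beta^{-2}|dz|^2$ and $Y_{\beta,T}=q_\beta^wT$, with $T$ extended as a parallel section. Note that $\Delta q_\beta^w=4w(L-1)|\beta|^2q_\beta^{w-1}$. For a harmonic homogeneous polynomial $H$ of degree $d$, this gives
\[
H(\partial)\Delta^jq_\beta^w\big|_{z=0}=4^j\prod_{l=1}^j(L-l)\prod_{l=0}^{j+d-1}(w-l)\cdot|\beta|^{2j}H(-2\beta).
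\]
The constants are nonzero, so the flat map $\mathrm{ev}$ is bijective in each degree $2j+d$.

In general, $\Sym\nabla_g^NY_{\beta,T}(x)$ is a universal polynomial in $\beta$ and the jets of the Riemann and tractor curvatures, applied to $T$. It is homogeneous of degree $N$ if $\beta$ has degree $1$ and an $r$-th derivative of either curvature has degree $r+2$. Hence $\mathrm{ev}$ differs from the flat map by terms that lower the degree. The claim follows by a terminating Neumann series.

On $\bR^n$, evaluate $B(T,\mathbf u)$ on a parallel section $T$. By Euclidean invariance and Weyl's theorem, the result is a combination of complete contractions of the components of $T$, in the splitting of $\mT$ given by the metric, with derivatives of $\mathbf u$. Replacing these derivatives by covariant ones gives a natural expression $A^g(T,\mathbf u)$, algebraic in $T$. As a density it is unchanged by constant rescalings of $g$, because $B$ commutes with dilations. The value $A^{g_\beta}(T,\mathbf u)(x)$ is polynomial in $\beta$. By the claim, there is a unique functional $B^g(\cdot,\mathbf u)(x)$ such that
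\begin{equation}\label{eq:char}
B^g(Y_{\beta,T},\mathbf u)(x)=A^{g_\beta}(T,\mathbf u)(x)\qquad\text{for all }\beta\text{ and }T,
\end{equation}
and the operator $B^g$ is natural. Condition \eqref{eq:char} refers only to the conformal class, so $B^g$ is conformally invariant. On $\bR^n$, each $g_\beta$ is a M\"obius pullback of the Euclidean metric. So $B$ itself satisfies \eqref{eq:char}, and $B^g=B$ there. This proves (i).

In case (ii), the right side of \eqref{eq:char} has degree at most $2k$ in $\beta$. We then need to invert $\mathrm{ev}$ only in degrees $2j+d\le2k$, where the weaker hypothesis suffices. Equation \eqref{eq:char} shows that $A=B(1,\cdot)$ determines $B$. Conversely, the construction can start from any $A$ as in (ii), and it yields a flat operator $B$ with $B(1,\cdot)=A$.
\end{proof}

\subsection{Curved analogues of $\kB_S$}

\begin{theorem}\label{th:exist}
Let $m\ge2$ and let $S$ be a maximal resonant set. Then $\kB_S$ has a curved analogue, except possibly when the weights are exceptional and $S=\{i\}$ with $w_i>0$.
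\end{theorem}

\begin{proof}
On a product $\cy_1\cdots\cy_m$ in Minkowski space, $\cDelta$ acts as $\sum_i\cDelta_i+2\sum_{i<l}\partial_i\cdot\partial_l$, where the subscripts indicate the factor. Since $\cDelta\cy_i=O(\rho^b)$, every term of the $b$-th power that contains some $\cDelta_i$ vanishes on the cone. Moreover, \eqref{eq:D} gives
\[
\bD^ay_i=2^a\prod_{l=1}^a(L_i'-l)\cdot\partial^a\cy_i\big|_{\rho=0}\qquad(a\le b),
\]
and the constant is nonzero. By Corollary~\ref{co:factor}, $\kB_S$ is therefore a linear combination of forms
\begin{equation}\label{eq:graph}
\int y_0\,\operatorname{contr}\bigl(\bD^{a_1}y_1\otimes\cdots\otimes\bD^{a_m}y_m\bigr).
\end{equation}
Here the indices are contracted along the edges of a loopless multigraph on $\{1,\ldots,m\}$ with $b$ edges and degrees $a_1,\ldots,a_m$.

If $n$ is odd, or if $L_i\le\frac n2$ for all $i\in S$, then each $P_{2L_i}$ with $i\in S$ has a curved analogue. In that case \eqref{eq:graph} is defined and invariant on every conformal manifold.

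Otherwise $n$ is even, and after relabelling we may assume that $0\in S$ and that $w_0$ is a positive integer. Fix a term \eqref{eq:graph}. The weights $\gamma_i=w_i'-a_i$ of its factors $\bD^{a_i}y_i$ add up to $w_0$.

Suppose that all $\gamma_i$ lie in $\bN$. Since $w_i'<0$ for $i\in S$, we get $S=\{0\}$, and then $w_i=\gamma_i+a_i\in\bN$ for $i\ge1$. Furthermore, $w_0\le\sum_{i\ge1}w_i$, and for $i\ge1$,
\[
w_i=\gamma_i+a_i\le w_0+\sum_{l\ne0,i}a_l\le\sum_{l\ne i}w_l .
\]
This is the excluded case.

Hence some $\gamma_i$ is either a negative integer or not an integer. We write the contraction in \eqref{eq:graph} as $\phi\cdot\psi$, as follows. If $\gamma_i$ is not an integer, $\phi$ is the $i$-th factor and $\psi$ collects the others. If $\gamma_i$ is a negative integer, we exchange these roles. In either case, the weight $\gamma$ of $\phi$ is not an integer or is an integer greater than $w_0$. Put
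\[
\Phi:=\bD^{\frac n2-2}\bigl(\psi\cdot\bD^{w_0+1}\phi\bigr),
\]
leaving all new indices free. This is a section of $\mT^{\otimes(L_0-1)}[1-\frac n2]$. The new operators $\bD$ act on the weights
\[
\gamma,\ \gamma-1,\ldots,\ \gamma-w_0\qquad\text{and}\qquad-1,\ -2,\ldots,\ 2-\tfrac n2,
\]
where the second list is empty if $n=4$. None of these weights equals $0$ or $1-\frac n2$. By \eqref{eq:XD}, $X^{\otimes(L_0-1)}\cdot\Phi$ is a nonzero multiple of $\phi\cdot\psi$. By \eqref{eq:boxD}, the form \eqref{eq:graph} is thus a multiple of
\[
\int Y\cdot\Phi(u_1,\ldots,u_m),\qquad Y:=\Box\,\bD^{L_0-1}u_0 .
\]
Now regard $Y$ as an independent argument. Its weight is $-1-\frac n2$, so the flat operator $(Y,u_1,\ldots,u_m)\mapsto Y\cdot\Phi$ has a curved analogue $B^g$ by Lemma~\ref{le:generic}(i). The form $\int B^g(\Box\,\bD^{L_0-1}u_0,u_1,\ldots,u_m)$ is a curved analogue of \eqref{eq:graph}.
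\end{proof}

\section{Nonexistence of curved analogues}

In this section $m\ge2$ and, until the final two proofs, the weights are exceptional. Then each $L_i$ is an integer with $\frac n2\le L_i\le k$, so every singleton is resonant. Let $I$ be the set of indices $i$ such that $w_i>0$ and $\{i\}$ is maximal. The forms left open by Theorem~\ref{th:exist} are
\begin{equation}\label{eq:left}
\kD=\sum_{i\in I}\alpha_i\kB_{\{i\}},\qquad\alpha_i\in\bR .
\end{equation}
By Corollary~\ref{co:factor},
\begin{equation}\label{eq:Bi}
\kB_{\{i\}}=\int(P_{2L_i}u_i)\,B_i\Bigl(\bigotimes_{l\ne i}u_l\Bigr),\qquad B_i\Bigl(\bigotimes_{l\ne i}u_l\Bigr):=\frac{\cDelta^{k-L_i}\bigl(\prod_{l\ne i}\cu_l\bigr)\big|_{\rho=0}}{\pi_{k-L_i}(-L_i)},
\end{equation}
where the $\cu_l$ are harmonic extensions of order $k-L_i$. Here $B_i$ is a flat operator with values in $\mE[w_i]$.

\subsection{Polynomial densities}
Let $F_i\subset\mE[w_i]$ consist of the restrictions to the null cone of the homogeneous polynomials of degree $w_i$. Each element is the restriction of a unique harmonic polynomial. Thus $F_i$ is an irreducible $G$-module, and $P_{2L_i}F_i=0$. Put $\mathbf F:=F_0\otimes\cdots\otimes F_m$.

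\begin{lemma}\label{le:onto}
For $i\in I$, the operator $B_i$ maps $\bigotimes_{l\ne i}F_l$ onto $F_i$.
\end{lemma}

\begin{proof}
Harmonic polynomials serve as their own harmonic extensions, so the image lies in $F_i$. By irreducibility, it is enough to show that the image is nonzero.

Take $\cu_l=(\zeta_l\cdot X)^{w_l}$ with pairwise nonproportional future null vectors $\zeta_l$, and put $b=k-L_i$. Then $\cDelta^b\prod_{l\ne i}\cu_l$ is a sum over the loopless multigraphs on $\{l:l\ne i\}$ with $b$ edges and degrees at most $w_l$. Each term is a positive multiple of a product of $b$ factors $\zeta_l\cdot\zeta_{l'}$ and $w_i$ factors $\zeta_l\cdot X$. At a generic point of the future cone all these factors are negative, so no cancellation occurs.

To see that the sum is not empty, take a loopless multigraph with degrees $w_0,\ldots,w_m$ (Lemma~\ref{le:graph}) and delete the vertex $i$. This leaves $k-\frac n2-w_i=b$ edges.
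\end{proof}

\subsection{The first variation}
Let $\mathcal S$ be the space of trace-free symmetric endomorphism fields of $TS^n$, that is, of infinitesimal deformations of the conformal class. Let $\kg$ be the Lie algebra of conformal vector fields on $S^n$.

\begin{lemma}\label{le:vanish}
Let $A\colon\mathcal S\otimes\kg\to\mE[-n]$ be $G$-equivariant, and a differential operator in its first argument. Then $A=0$.
\end{lemma}

\begin{proof}
Filter $\kg$ by the order of vanishing at a point $x$. The successive quotients are $T_x$, $\bR\oplus\mathfrak{so}(T_x)$, and $T_x^*$. Suppose that $A\ne0$, and restrict $A(h,\cdot)(x)$ to the smallest step of the filtration on which it is not identically zero. This gives a nonzero $G$-equivariant differential operator $Z$ from $\mathcal S$ to weighted functions, weighted $1$-forms, or weighted $2$-forms.

On $\bR^n$, the operator $Z$ has constant coefficients, is homogeneous, and commutes with $O(n)$. With $\delta$ the divergence, $Zh$ therefore has one of the forms
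\[
a'\Delta^{r'}\delta\delta h,\qquad a\Delta^r\delta h+a'\Delta^{r'}d\delta\delta h,\qquad a\Delta^rd\delta h .
\]
In particular, $Z$ annihilates divergence-free tensors. By equivariance it also annihilates tensors that are divergence-free for $q_\beta^{-2}|dz|^2$. The divergence of a trace-free symmetric endomorphism $h$ with respect to $e^{2\Upsilon}|dz|^2$ is $e^{-n\Upsilon}\delta(e^{n\Upsilon}h)$. Hence $Z(q_\beta^nh_0)=0$ for all $\beta$ whenever $\delta h_0=0$.

Take $h_0=e^{z_3}(dz_1\otimes dz_2+dz_2\otimes dz_1)$. The coefficients of $\beta_1$ and $\beta_1\beta_2$ give $Z(z_1h_0)=Z(z_1z_2h_0)=0$. But
\[
\delta(z_1h_0)=e^{z_3}dz_2,\qquad\delta\delta(z_1h_0)=0,\qquad\delta\delta(z_1z_2h_0)=2e^{z_3}.
\]
The first two equations force $a=0$, and then the third forces $a'=0$. This contradicts $Z\ne0$.
\end{proof}

Let $D^{(j)}$ be the flat operators associated with \eqref{eq:left}. For a vector field $V$ and $\bff=f_0\otimes\cdots\otimes f_m\in\mathbf F$, put
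\[
\Theta_j(V,\bff):=f_j\sum_{l\ne j}D^{(j)}(\cdots\otimes\mL_Vf_l\otimes\cdots),
\]
where the other arguments are the $f_i$ with $i\ne j,l$. Extend this linearly to $\mathbf F$.

\begin{corollary}\label{co:ward}
Suppose that \eqref{eq:left} has a curved analogue, and let $\kappa\colon\kg\to\mathbf F$ be $G$-equivariant. Then $\Theta_j(V,\kappa(\eta))=0$ for all $j$, all $\eta\in\kg$, and all locally defined vector fields $V$.
\end{corollary}

\begin{proof}
By locality we may assume that $V$ is defined on $S^n$. Let $\dot D^{(j)}[h]$ be the derivative of the curved analogue of $D^{(j)}$ at the round conformal class in the direction $h\in\mathcal S$. It is a differential operator in $h$. It is jointly $G$-equivariant in $h$ and its other arguments, by naturality and conformal invariance. So Lemma~\ref{le:vanish} shows that the map
\[
(h,\bff)\longmapsto f_j\,\dot D^{(j)}[h]\Bigl(\bigotimes_{l\ne j}f_l\Bigr)
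\]
vanishes on $\mathcal S\otimes\kappa(\kg)$.

Let $h_V$ be the trace-free part of $g^{-1}\mL_Vg$. Differentiating the naturality of the curved analogue along the flow of $V$ gives
\[
\mL_V\Bigl(D^{(j)}\bigotimes_{l\ne j}f_l\Bigr)=\dot D^{(j)}[h_V]\Bigl(\bigotimes_{l\ne j}f_l\Bigr)+\sum_{l\ne j}D^{(j)}(\cdots\otimes\mL_Vf_l\otimes\cdots).
\]
The left side is zero. Indeed, by \eqref{eq:Bi}, a term of $D^{(j)}$ with $i\ne j$ involves $f_i$ only through $P_{2L_i}f_i=0$. The term with $i=j$, if present, is $\alpha_jP_{2L_j}B_j$, which vanishes on these arguments by Lemma~\ref{le:onto}. Multiplying by $f_j$ completes the proof.
\end{proof}

\subsection{Evaluation on the cylinder}

\begin{theorem}\label{th:nonexist}
If \eqref{eq:left} has a curved analogue, then $\alpha_i=0$ for all $i\in I$.
\end{theorem}

\begin{proof}
We use the section $(\cosh t,\sinh t,\theta)$ of the null cone, which is the cylinder $\bR\times S^{n-1}$. In this scale $\partial_t\in\kg$ acts by differentiation. Write $w=w_i$ and $L=L_i$ for the moment. The space $F_i$ is spanned by the \emph{modes}
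\[
f=e^{\lambda t}H(\theta),\qquad\lambda=a-a',\qquad a,a'\in\bN,\qquad a+a'+d=w,
\]
where $H$ is a spherical harmonic of degree $d$. In the Euclidean scale, with $t=\log|z|$, the density $e^{\epsilon t}f$ is $|z|^{\lambda+\epsilon+w}H(z/|z|)$. Applying $\Delta^L$ to it, we find
\begin{equation}\label{eq:double}
P_{2L}(e^{\epsilon t}f)=\prod_{r=0}^{L-1}(\epsilon+2a-2r)(\epsilon-2a'+2r)\cdot e^{\epsilon t}f=\bigl(\Lambda(f)\epsilon^2+O(\epsilon^3)\bigr)e^{\epsilon t}f .
\end{equation}
Since $0\le a,a'\le L-1$, the constant $\Lambda(f)$ is nonzero, and
\begin{equation}\label{eq:sign}
\operatorname{sign}\Lambda(f)=(-1)^{L-1-a+a'}=(-1)^{\frac n2-1+d}.
\end{equation}

\smallskip
\emph{Step 1: the constraints.}
Let $u_0,\ldots,u_m$ be eigenfunctions of $\partial_t$ whose eigenvalues add up to zero. The densities $u_jD^{(j)}(\cdots)$ and $\sum_i\alpha_i(P_{2L_i}u_i)B_i(\cdots)$ differ by the divergence of a vector field that is independent of $t$. So they have the same integral over $S^{n-1}$, which we denote by $\kD_\circ(u_0,\ldots,u_m)$.

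Let $\bff=f_0\otimes\cdots\otimes f_m$ be a product of modes whose exponents satisfy $\sum_l\lambda_l=0$. Put
\[
\chi_i(\bff):=\alpha_i\Lambda(f_i)\int_{S^{n-1}}f_i\,B_i\Bigl(\bigotimes_{l\ne i}f_l\Bigr)\quad(i\in I),\qquad\chi_i(\bff):=0\quad(i\notin I).
\]
Take $V=e^{\epsilon t}\partial_t$, so that $\mL_Vf_l=(\lambda_l-\epsilon w_l/n)e^{\epsilon t}f_l$. Then
\[
e^{-\epsilon t}\int_{S^{n-1}}\Theta_j(V,\bff)=\sum_{l\ne j}\Bigl(\lambda_l-\frac{\epsilon w_l}n\Bigr)\kD_\circ(\ldots,e^{-\epsilon t}f_j,\ldots,e^{\epsilon t}f_l,\ldots).
\]
In the $l$-th summand only the terms with $i\in\{j,l\}$ contribute, because $P_{2L_i}f_i=0$. By \eqref{eq:double}, the coefficient of $\epsilon^2$ on the right is
\[
\sum_{l\ne j}\lambda_l\bigl(\chi_j(\bff)+\chi_l(\bff)\bigr)=\sum_{l=0}^m\mu_l(\bff)-2\mu_j(\bff),\qquad\mu_l(\bff):=\lambda_l\chi_l(\bff).
\]
Extend the $\mu_l$ linearly to the kernel of $\partial_t$ in $\mathbf F$. For every equivariant $\kappa\colon\kg\to\mathbf F$, this kernel contains $\kappa(\partial_t)$. Corollary~\ref{co:ward} gives $\sum_l\mu_l=2\mu_j$ at $\kappa(\partial_t)$ for every $j$. Summing over $j$ gives $(m-1)\sum_l\mu_l=0$ there. As $m\ge2$, we conclude that
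\begin{equation}\label{eq:mu}
\mu_j(\kappa(\partial_t))=0\qquad\text{for all }j\text{ and all }\kappa .
\end{equation}

\smallskip
\emph{Step 2: the choice of $\kappa$.}
Fix $i\in I$. By Lemma~\ref{le:onto} and complete reducibility, $B_i$ has an equivariant right inverse $\sigma\colon F_i\to\bigotimes_{l\ne i}F_l$.

Identify $F_i$ with the harmonic polynomials of degree $w_i$. It carries the invariant bilinear form $[f,f']=f(\widetilde\nabla)f'$, where $\widetilde\nabla$ is the Minkowski gradient. Let $\vartheta\in G$ change the signs of all spatial coordinates, so that $\vartheta(t,\theta)=(-t,-\theta)$. Evaluating on monomials shows that $(-1)^{w_i}[f,\vartheta f']$ is a positive definite inner product. For this inner product $O(n)$ acts orthogonally and $\partial_t$ is symmetric. So there is an orthonormal basis of modes $f_\nu=e^{\lambda_\nu t}H_\nu$, with $H_\nu$ of degree $d_\nu$. Its dual basis with respect to $[\cdot,\cdot]$ is
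\[
f^\nu=(-1)^{w_i}\vartheta f_\nu=(-1)^{w_i+d_\nu}e^{-\lambda_\nu t}H_\nu .
\]
The tensor $\sum_\nu f_\nu\otimes f^\nu$ is $G$-invariant. Therefore
\[
\kappa(\eta):=\sum_\nu\mL_\eta f_\nu\otimes\sigma(f^\nu),
\]
with the first factor placed in position $i$, is equivariant. By \eqref{eq:sign},
\begin{align*}
\mu_i(\kappa(\partial_t))&=\alpha_i\sum_\nu\lambda_\nu^2\,\Lambda(f_\nu)\int_{S^{n-1}}f_\nu f^\nu\\
&=(-1)^{L_i-1}\alpha_i\sum_\nu\lambda_\nu^2\,|\Lambda(f_\nu)|\int_{S^{n-1}}H_\nu^2 .
\end{align*}
The last sum is positive, since the exponent $\lambda_\nu=w_i>0$ occurs. Now \eqref{eq:mu} gives $\alpha_i=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:all}]
By Lemma~\ref{le:basis}, the Dirichlet form of $D_c^\flat$ is $\sum_Sc(\bj_S)\kB_S$, summed over the maximal resonant sets. If the weights are not exceptional, Theorem~\ref{th:exist} applies to every term. If they are exceptional, Theorems~\ref{th:exist} and~\ref{th:nonexist} show that a curved analogue exists if and only if $c(\bj_{\{i\}})=0$ for all $i\in I$. By Lemma~\ref{le:basis} again, $c(k\be_i)$ is a nonzero multiple of $c(\bj_{\{i\}})$, and both vanish if $\{i\}$ is not maximal. So the condition is that $w_i\,c(k\be_i)=0$ for all $i$.
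\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:range}]
The function \eqref{eq:cOR} is admissible and symmetric, and $c(k\be_i)=1$. All three weights equal $(2k-n)/3$. By Theorem~\ref{th:all}, there is no curved analogue precisely when $n$ is even and $(2k-n)/3$ is a positive integer. This says that $k-\frac n2$ is a positive multiple of $3$. When a curved analogue exists, averaging its Dirichlet form over the permutations of the three arguments gives a formally self-adjoint one.
\end{proof}

The operator is explicit in the new range. If $n$ is even, $k>\frac n2$, and $3\nmid k-\frac n2$, then $L=\frac{n+4k}6$ is not an integer. The proof of Theorem~\ref{th:exist} shows that we may take as Dirichlet form the symmetrization of
\[
\frac1{2^k\prod_{l=1}^k(L-l)^2}\int_Mu_0\,(\bD^{A_1}\cdots\bD^{A_k}u_1)(\bD_{A_1}\cdots\bD_{A_k}u_2)\dvol .
\]

\section{Formal self-adjointness of tridifferential operators}

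Here $n>2k$, $w=\frac{2k-n}4<0$, and $L=w+\frac n2>k$.

\begin{proof}[Proof of Theorem~\ref{th:tri}(i)]
Use harmonic extensions $U_0,\ldots,U_3$ of order $k$. As in \eqref{eq:oneterm}, only the terms of \eqref{eq:CC} with $\alpha=(k-b,b,0,0,0)$ survive at $\rho=0$. Put $\Phi=\omega^{-1}U_0U_3$ and $\Psi=\omega^{-1}U_1U_2$. Note that $2w+\frac n2=k$. By \eqref{eq:lap} and Corollary~\ref{co:outer}, such a term contributes to the Dirichlet form a constant multiple of
\[
\langle\Phi,\mD_{b,k}\Psi\rangle_{k-b}=\langle\Phi,s^b\mD_{b,k}\Psi\rangle_k .
\]
By \eqref{eq:comm1},
\[
s^b\mD_{b,k}=\prod_{j=0}^{b-1}\bigl(s\mR_k+j(k-j)\bigr).
\]
By Lemma~\ref{le:green} with all three parameters equal to $k$, the operator $s\mR_k$ is symmetric for $\langle\cdot,\cdot\rangle_k$. Hence the Dirichlet form is invariant under all permutations that preserve the pairing $\{\{0,3\},\{1,2\}\}$. The cyclic sum runs over the three pairings of $\{0,1,2,3\}$, so it is fully symmetric.
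\end{proof}

The count in part (ii) was suggested by the count of quartic contact interactions in \cite{HPPS}.

\begin{proof}[Proof of Theorem~\ref{th:tri}(ii)]
Let $\mathcal F$ be the space of Dirichlet forms of all flat tridifferential operators with the given weights. The symmetric group $S_4$ acts on it. By Lemma~\ref{le:generic}(ii), every element has a curved analogue, and averaging over $S_4$ proves the last assertion.

By the same lemma, setting $u_3=1$ identifies $\mathcal F$ with the homogeneous polynomials of degree $k$ in $|\xi_0|^2,|\xi_1|^2,|\xi_2|^2$, where $\xi_0+\xi_1+\xi_2=0$. This identification commutes with the permutations $S_3$ of $\{0,1,2\}$. So $\dim\mathcal F=\binom{k+2}2$, and $\dim\mathcal F^{S_3}$ is the number of partitions of $k$ into at most three parts. Since $S_4$ is generated by $S_3$ and the Klein four-group $V_4$, it remains to show that $V_4$ acts trivially on $\mathcal F$.

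Let $\mathcal P$ be the space of homogeneous polynomials of degree $k$ in the six independent variables
\[
x_i=|\xi_i|^2\quad(1\le i\le3),\qquad x_{il}=|\xi_i+\xi_l|^2\quad(1\le i<l\le3).
\]
With $\xi_0=-\xi_1-\xi_2-\xi_3$, this is an $S_4$-module that does not depend on $n$. Split it as $\mathcal P^+\oplus\mathcal P^-$, the $V_4$-invariants and their invariant complement. By \eqref{eq:eta}, taking symbols identifies $\mathcal F$ with the space of elements of $\mathcal P$ annihilated, for all $\beta$, by
\[
K=\sum_{i=1}^3\Bigl((\beta\cdot\xi_i)\Delta_{\xi_i}-2(\xi_i\cdot\partial_{\xi_i}-w)\,\beta\cdot\partial_{\xi_i}\Bigr).
\]
Expressed in the variables $x_i$, $x_{il}$, and $\beta\cdot\xi_i$, this is a matrix $K_0+nK_1$ with $K_0$ and $K_1$ independent of $n$. The dimension enters only through $\Delta_{\xi_i}|\xi_i|^2=2n$ and through $w$. Thus $K_1$ is a derivation, and one finds $K_1x_i=\beta\cdot\xi_i$ and $K_1x_{il}=0$. So $\ker K_1$ consists of the polynomials in the $x_{il}$, which lie in $\mathcal P^+$.

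It follows that $K$ is injective on $\mathcal P^-$ for large $n$. As $\mathcal F$ is stable under $V_4$, we get $\mathcal F\subset\mathcal P^+$ for those $n$. Hence $K|_{\mathcal P^+}$ has nullity $\binom{k+2}2$ for all large integers $n$. Its minors are polynomials in $n$, so its nullity is at least $\binom{k+2}2$ for every $n$. Comparing with $\dim\mathcal F$, we conclude that $\mathcal F\subset\mathcal P^+$ whenever $n>2k$.
\end{proof}

\appendix
\section{Combinatorial lemmas}\label{sec:app}

Let $L_0,\ldots,L_m\in\bR$ and $k\in\bN$. Call $S\subset\{0,\ldots,m\}$ \emph{resonant} if $L_i$ is a positive integer for each $i\in S$ and $\sum_{i\in S}L_i\le k$. The empty set is resonant. For resonant $S$, put $\bj_S:=\sum_{i\in S}L_i\be_i$.

If $S$ is maximal among the resonant sets, put
\[
b:=k-\sum_{i\in S}L_i,\qquad L_i':=\begin{cases}-L_i,&i\in S,\\L_i,&i\notin S.\end{cases}
\]
By maximality, no $L_i'$ lies in $\{1,\ldots,b\}$. For $|\bj|\le k$ we may therefore write $\bj':=\bj-\bj_S$ and define
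\[
c_S(\bj):=\begin{cases}\prod_{i=0}^m\pi_{j_i'}(L_i')^{-1},&\bj'\in\bN^{m+1},\\0,&\text{otherwise}.\end{cases}
\]
For $m=2$ and $k\le\frac n2$, the following lemma corresponds to \cite[Theorems~1.1--1.3]{CLY}.

\begin{lemma}\label{le:basis}
Each $c_S$ satisfies \eqref{eq:adm}. Every solution $c$ of \eqref{eq:adm} equals $\sum_Sc(\bj_S)c_S$, summed over the maximal resonant sets. Moreover, $c(\bj_S)=0$ if $S$ is resonant but not maximal, and $c(k\be_i)$ is a nonzero multiple of $c(\bj_{\{i\}})$ if $\{i\}$ is resonant.
\end{lemma}

\begin{proof}
The first assertion follows from the identity $j_i(L_i-j_i)=j_i'(L_i'-j_i')$.

For $|\bj|\le k$, the set $S(\bj):=\{i:L_i\in\{1,\ldots,j_i\}\}$ is resonant. Lower $\bj$ to $\bj_{S(\bj)}$ one step at a time. No factor $j_i(L_i-j_i)$ met on the way vanishes, so $c(\bj)$ is a nonzero multiple of $c(\bj_{S(\bj)})$. Taking $\bj=k\be_i$ gives the last assertion.

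Suppose that $S\cup\{i\}$ is resonant for some $i\notin S$. Then \eqref{eq:adm} at $\bj_{S\cup\{i\}}$ gives $c(\bj)=0$ for $\bj=\bj_S+(L_i-1)\be_i$. Since $S(\bj)=S$, we get $c(\bj_S)=0$.

Thus $c$ is determined by its values $c(\bj_S)$ for maximal $S$. For maximal $S$ and $S'$, the value $c_S(\bj_{S'})$ is $1$ if $S=S'$ and $0$ otherwise. The expansion follows.
\end{proof}

We also use the following classical fact.

\begin{lemma}\label{le:graph}
Let $w_0,\ldots,w_m\in\bN$ have sum $2N$, with $w_i\le N$ for all $i$. Then there is a loopless multigraph with degrees $w_0,\ldots,w_m$.
\end{lemma}

\begin{proof}
List the $2N$ half-edges vertex by vertex, and join the $p$-th to the $(p+N)$-th for $1\le p\le N$. No loop arises, because each vertex occupies at most $N$ consecutive places.
\end{proof}

\end{document}
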